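# Dynamical large deviations for the open symmetric inclusion process: condensates emitted by the reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a full large deviation principle for the density and the current of the one-dimensional symmetric inclusion process driven by two reservoirs. The result covers the whole Dirichlet regime, with slow or fast boundary. The rate function is the action of macroscopic fluctuation theory plus a boundary term that this theory does not predict. This term assigns a fixed price per particle to the mass that enters the system at infinite density, and it cannot be omitted. The proof combines duality, a logarithmic estimate on the motion of condensates and a localized entropy balance.

## 1. Introduction

The symmetric inclusion process (SIP) [GKR] is, together with the Kipnis–Marchioro–Presutti (KMP) model [KMP], one of the basic models of transport with unbounded occupation variables. On the diffusive scale its density solves the heat equation, and its mobility $\sigma(\rho)=\rho(\alpha+\rho)$ is convex. Franceschini, Gonçalves and Sau [FGS] derived the hydrodynamic and hydrostatic limits of the chain in contact with slow reservoirs, and left open the large deviations from these limits.

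Macroscopic fluctuation theory [MFT] predicts that a history of density $\rho$ and current $j$ has probability about $e^{-N\mathcal I_0}$, where
$$\mathcal I_0=\int_0^T\!\!\int_0^1\frac{(j+\alpha\,\partial_u\rho)^2}{4\sigma(\rho)}\,du\,dt .\tag{1.1}$$
For exclusion processes, formulas of this type are theorems [KOV, BDGJL, BLM], also with slow boundary [FGN]. For quadratic mobility they were derived formally in [BGL, PRV]. The standard proof needs a superexponential replacement estimate for the mobility, which is not available when the invariant measures have only exponential tails. The problem is described as open in [CFFGR, GS].

Giardinà and Sasamoto [GS] obtain a large deviation principle on a fixed lattice in a large-spin limit. The closest result on the hydrodynamic scale is due to Heydecker [H], for the KMP model on the torus. He proves the lower bound on smooth positive paths. He also shows that in one dimension the density can collapse to a point mass at finite cost, and that in higher dimensions it can jump.

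In this paper we prove matching upper and lower bounds, on all paths, for the boundary driven SIP. The prediction (1.1) turns out to be incomplete. A reservoir can emit a *condensate*, that is, a macroscopic mass concentrated at a point. The action (1.1) does not see the cost of creating this mass, and a term carried by a null set of times must be added.

Our strategy has three parts.

1. Condensates can form, but moving one costs an amount per unit length that diverges as it narrows. Hence condensates visit only a null set of positions, and the mobility needs to be replaced only away from that set.
2. The exact price of an emission comes from the entropy balance of the left and right marginals of the conditioned process.
3. For the lower bound, we replace a path of finite cost by bounded ones. On its irregular time intervals, mass is carried by explicit travelling fronts.

Several tools are borrowed. Exponential tilting comes from [KOV], and the energy condition and approximation scheme from [QRV, BLM]. We also use empirical flows [BFG], integration by parts against the Dirichlet form (see [JM]), localization of entropy [F], renormalization [DL, FG] and Lipschitz truncation [AF]. Regularity of block averages is derived from Dirichlet forms in [GH]. The $L^2$ bound on the density and a truncation of the mobility appear in [H]. The logarithmic cost of fast pulses was found formally in [MS].

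We do not treat the Robin and Neumann regimes, or the large deviations of the stationary measure.

Section 2 introduces the process and the rate function, Section 3 states the result, and Section 4 proves it. The appendices contain the boundary balance, the estimate on condensates and the approximation theorem.

## 2. Setting

### 2.1. Open symmetric inclusion process

Fix $\alpha,\alpha_L,\alpha_R,\vartheta_L,\vartheta_R,T>0$ and $\beta<1$. Negative values of $\beta$ are allowed. Configurations are elements $\eta$ of $\mathbb N_0^{\{1,\dots,N-1\}}$, and $|\eta|=\sum_x\eta_x$. Put
$$r_x^+=\eta_x(\alpha+\eta_{x+1}),\quad r_x^-=\eta_{x+1}(\alpha+\eta_x),\quad r_L^+=\alpha_L\vartheta_L(\alpha+\eta_1),\quad r_L^-=\alpha_L(1+\vartheta_L)\eta_1 .$$
For $1\le x\le N-2$, a particle crosses the bond $x=\{x,x+1\}$ to the right at rate $N^2r_x^+$ and to the left at rate $N^2r_x^-$. A particle is created at site $1$ at rate $N^{2-\beta}r_L^+$ and removed from it at rate $N^{2-\beta}r_L^-$. The right reservoir acts in the same way on site $N-1$. This is the model of [FGS]. We write $R(\eta,\eta')$ for all these rates, and $c_x=r_x^++r_x^-$.

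Let
$$\mathsf w(n)=\frac{\Gamma(\alpha+n)}{\Gamma(\alpha)\,n!},\qquad \nu_\lambda(n)=(1-e^{-\lambda})^\alpha\,\mathsf w(n)e^{-\lambda n},\qquad \lambda_L=\log\Big(1+\frac1{\vartheta_L}\Big).$$
The bulk dynamics is reversible for the product of the weights $\mathsf w$. The left reservoir is reversible for $\nu_{\lambda_L}$, whose mean is $\rho_L:=\alpha\vartheta_L$. We define $\lambda_R$ and $\rho_R$ likewise. Statements about the left boundary always have a mirror image at the right one.

### 2.2. Duality

The process is dual to the SIP with absorbing sites $0$ and $N$, which conserves the number of particles. The duality function is $\vartheta_L^{\xi_0}\vartheta_R^{\xi_N}\prod_x\binom{\eta_x}{\xi_x}/\mathsf w(\xi_x)$; see [CGGR] and [FGS, §2.2].

Let $\vartheta=\vartheta_L\vee\vartheta_R$, and start the process from the product of the laws $\nu_{\lambda_L\wedge\lambda_R}$. The duality function then has expectation at most $\vartheta^{|\xi|}$ at all times. The binomial formula gives
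$$\mathbb E\big[(1+z)^{|\eta_t|}\big]\le(1-z\vartheta)^{-\alpha N},\qquad 0<z<1/\vartheta .\tag{2.1}$$

### 2.3. Height function

Let $W_t$ be the net number of particles injected by the left reservoir up to time $t$, and set
$$m^N_t(u)=\frac1N\Big(\sum_{x\le uN}\eta_t(x)-W_t\Big),\qquad u\in(0,1).$$
The measure $dm^N_t$ is the empirical density, and $m^N_0-m^N_t$ is the time-integrated empirical current.

Let $\mathcal X$ be the set of nondecreasing functions in $L^1(0,1)$, with the $L^1$ norm $\|\cdot\|$. If $[u-\ell,v+\ell]\subset(0,1)$, monotonicity gives
$$dm([u,v])\le dm'([u-\ell,v+\ell])+\|m-m'\|/\ell,\qquad m,m'\in\mathcal X.\tag{2.2}$$

Fix a bounded measurable profile $\rho^{\rm in}\ge0$. The process starts from deterministic configurations such that $m^N_0(u)\to\int_0^u\rho^{\rm in}$ uniformly. Its law is $\mathbb P$. The *hydrodynamic path* $m^{\rm h}$ has the same initial value and current $-\alpha\partial_u\rho^{\rm h}$, where $\partial_t\rho^{\rm h}=\alpha\partial_u^2\rho^{\rm h}$ with boundary values $\rho_L,\rho_R$.

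### 2.4. Admissible paths and emission measures

**Definition 2.1 (admissible paths).** A path $m\in C([0,T],\mathcal X)\cap W^{1,1}((0,T)\times(0,1))$, with $\rho=\partial_um$ and $j=-\partial_tm$, is *admissible* if:

- $m_0=\int_0^\cdot\rho^{\rm in}$ and $\sup_t\operatorname{osc}m_t<\infty$;
- for a.e. $t$, $\rho_t\in H^1$, $\rho_t(0)=\rho_L$ and $\rho_t(1)=\rho_R$;
- $\iint\big(j^2+(\partial_u\rho)^2\big)/\sigma(\rho)<\infty$, with $0/0=0$.

For positive $f\in H^1(I)$, the bound $\max f\le|I|^{-1}\int f+\int|f'|$ and the Cauchy–Schwarz inequality give
$$\max_If\le2\int_If\cdot\Big(\frac1{|I|}+\int_I(f'/f)^2\Big).\tag{2.3}$$
Taking $f=1+\rho_t$ shows that admissible paths have $\rho\in L^2$.

We extend paths by $m_t=m_0$ for $t<0$, and put $J_L(t)=-m_t(0+)$.

**Proposition 2.1 (boundary balance).** *Let $m$ be admissible and $\bar\rho>\rho_L\vee\rho_R$.*

1. *The limits*
$$\mathfrak e_L=\lim_{\varepsilon\to0}\frac1\varepsilon\int_0^\varepsilon j\,\mathbf 1_{\{\rho>\bar\rho\}}\,du,\qquad \mathfrak e_R=-\lim_{\varepsilon\to0}\frac1\varepsilon\int_{1-\varepsilon}^1j\,\mathbf 1_{\{\rho>\bar\rho\}}\,du$$
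*exist as distributions on $(-\infty,T)$ and do not depend on $\bar\rho$.*
2. *Let $b\in C[0,\infty)\cap C^2(0,\infty)$ satisfy $|b''|\le C/\sigma$. Let $\psi$ be Lipschitz, with $\psi=1$ near $0$ and $\psi(1)=0$. Then, as distributions,*
$$\frac d{dt}\int\psi\,b(\rho)=\int j\,\partial_u\big(\psi\,b'(\rho)\big)+b'(\rho_L)\frac{dJ_L}{dt}+\big(b'(\infty)-b'(\rho_L)\big)\mathfrak e_L ,\tag{2.4}$$
*and the first term on the right is integrable in time.*
3. *If $\mathfrak e_L$ is a measure, it is singular with respect to Lebesgue measure.*

The proof is in Appendix A. We call $\mathfrak e_L,\mathfrak e_R$ the *emission measures*. They record the mass that enters the system at infinite density, and they vanish when $\rho$ is bounded.

## 3. Dynamical large deviations

If $m$ is admissible and $\mathfrak e_L,\mathfrak e_R$ are finite signed measures, define
$$\mathcal I(m)=\mathcal I_0(m)+\lambda_L\,\mathfrak e_L^+([0,T))+\lambda_R\,\mathfrak e_R^+([0,T)),\tag{3.1}$$
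where $\mathcal I_0$ is given by (1.1) and $^+$ denotes the positive part. Otherwise set $\mathcal I(m)=\infty$.

**Theorem 3.1 (large deviation principle).** *For every $\beta<1$, the paths $m^N$ satisfy a large deviation principle in the Skorokhod space $D([0,T],\mathcal X)$, with speed $N$ and rate function $\mathcal I$. That is, $\mathcal I$ has compact level sets, and for all closed $\mathcal C$ and open $\mathcal O$,*
$$\limsup_{N\to\infty}\frac1N\log\mathbb P(m^N\in\mathcal C)\le-\inf_{\mathcal C}\mathcal I,\qquad\liminf_{N\to\infty}\frac1N\log\mathbb P(m^N\in\mathcal O)\ge-\inf_{\mathcal O}\mathcal I .$$

By contraction, the empirical density alone satisfies a large deviation principle in the vague topology on $(0,1)$.

**Remark 3.1 (the boundary term is necessary).** Let $t_0\in(0,T)$, $d(t)=\sqrt{(t-t_0)/T}$ and $\varphi(y)=2\sin^2(\pi y)\mathbf 1_{[0,1]}(y)$. For $a\ge1$, follow $m^{\rm h}$ up to time $t_0$, and afterwards put
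$$m_t(u)=m_t^{\rm h}(u)-a\int_{u/d(t)}^\infty\varphi .$$
This path is admissible, with $\mathfrak e_L=a\delta_{t_0}$ and $\mathfrak e_R=0$. Since $|j-j^{\rm h}|\le\dot d\,\rho\,\mathbf 1_{\{u\le d\}}$ and $\varphi'^2\le C\varphi$,
$$\mathcal I_0(m)\le C\int_{t_0}^T\big(1+\dot d^2d+\sqrt a\,d^{-3/2}\big)\,dt\le C\sqrt a .$$
The true cost is $\mathcal I_0(m)+\lambda_La$. For large $a$, the action (1.1) therefore has the wrong order of magnitude.

## 4. Proofs

Constants $C,c>0$ may change from line to line, and subscripts indicate further dependence. For an interval $I$, $kI$ is the concentric interval of length $k|I|$. We identify $I$ with the set of sites $x$ such that $x/N\in I$.

We write $\Omega_K=\{|\eta|\le KN\}$ for $K\ge1$, and $G_K$ for the event that $\eta_t\in\Omega_K$ for all $t\le T$. Finally, $B_\delta(m)$ is the event $\sup_t\|m^N_t-m_t\|<\delta$.

### 4.1. General estimates

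**Lemma 4.1 (total mass).** $\limsup_N\frac1N\log\mathbb P(G_K^c)\le C-cK$.

*Proof.* Since $\mathsf w(n)\ge(\alpha\wedge1)^n$, the product law in (2.1) gives weight at least $e^{-CN}$ to the initial configuration. Hence $\mathbb P(|\eta_t|>KN)\le e^{N(C-cK)}$ for all $t$. When $|\eta_t|$ first exceeds $KN$, it stays constant for a mean time at least $c_KN^{-3-|\beta|}$. Integrating over $t\le T+1$ gives the claim. ∎

#### 4.1.1. Dirichlet forms

An *edge* is a pair of opposite transitions $\eta\leftrightarrow\eta'$, with an arbitrary orientation. For a probability $\mu$ on $\Omega_K$, put $p=\mu(\eta)R(\eta,\eta')$, $p'=\mu(\eta')R(\eta',\eta)$ and
$$\mathcal D=\mathcal D(\mu)=\frac1N\sum_{\rm edges}\big(\sqrt p-\sqrt{p'}\big)^2 .$$
Let $\mathcal D_x$, $\mathcal D_A$ and $\mathcal D_L$ be the contributions of the bond $x$, of the bonds inside a set $A$, and of the left reservoir. By the Cauchy–Schwarz inequality, for any $G$,
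$$\mu\big[r_x^+G(\eta-\delta_x)-r_x^-G(\eta-\delta_{x+1})\big]^2\le\frac{2\mathcal D_x}N\,\mu\big[r_x^+G(\eta-\delta_x)^2+r_x^-G(\eta-\delta_{x+1})^2\big].\tag{4.1}$$
In particular, if jumps across the bond $x$ do not change $G$, then
$$\alpha^2\mu\big[(\eta_x-\eta_{x+1})G\big]^2\le\frac{2\mathcal D_x}N\,\mu[c_xG^2].\tag{4.2}$$
Let $\bar\eta_x=\frac1k(\eta_{x+1}+\dots+\eta_{x+k})$. Telescoping gives, for any weights $\varphi_x$,
$$\sum_x\varphi_x\eta_x(\eta_{x+1}-\bar\eta_x)=\sum_y(\eta_y-\eta_{y+1})G_y,\qquad G_y=\sum_{y-k<x<y}\Big(1-\frac{y-x}k\Big)\varphi_x\eta_x .\tag{4.3}$$
The function $G_y$ depends only on sites to the left of $y$, so (4.2) applies to each term.

**Lemma 4.2 (quadratic bound).** *Let $A$ be an interval of at least four sites, $M=\sum_{x\in A}\eta_x$ and $w=w(M)\ge0$. Let $\bar w$ be the maximum of $wM$ on the support of $\mu$. Then*
$$X:=\mu\Big[w^2\sum_{x\in A}\eta_x^2\Big]\le C\mu\Big[w^2\Big(M+\frac{M^2}{|A|}\Big)\Big]+\frac CN\bar w^2\mathcal D_A .$$

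*Proof.* We have $r_x^+(\eta_x-1)-r_x^-\eta_x=\alpha\eta_x(\eta_x-1)-(\alpha+1)\eta_x\eta_{x+1}$ and $c_x\le C(\eta_x^2+\eta_{x+1}^2)$. Hence (4.1) and its mirror image give
$$X\le C\mu\Big[w^2\Big(M+\sum\eta_x\eta_{x+1}\Big)\Big]+C\bar w\sqrt{X\mathcal D_A/N}.$$
Use (4.3) with $k=\lfloor|A|/2\rfloor$ on the left half of $A$, and its mirror image on the right half. Since $\sum\eta_x\bar\eta_x\le M^2/k$ and $G_y\le M$,
$$\mu\Big[w^2\sum\eta_x\eta_{x+1}\Big]\le C\mu\big[w^2M^2/|A|\big]+C\bar w\sqrt{X\mathcal D_A/N}.$$
The claim follows. ∎

Taking $w=1$, and summing (4.2) with $G=1$ over bonds, we obtain
$$\frac1N\sum_x\mu[\eta_x^2]+\max_x\mu[\eta_x]\le C_K(1+\mathcal D).\tag{4.4}$$
If an interval $I$ of length $r$ holds at most $\kappa N$ particles $\mu$-a.s., then
$$\frac1N\sum_{x\in I}\mu[\eta_x^2]\le C\kappa^2\mathcal D_I+C_{\kappa,r}.\tag{4.5}$$

#### 4.1.2. Conditioned processes

Let $E\subset G_K$ have positive probability, and let $\mathbb Q=\mathbb P(\,\cdot\mid E)$. Under $\mathbb Q$, let $\mu_t$ be the law of $\eta_t$. Let $q\,dt$ and $q'dt$ be the mean numbers of the two transitions of an edge. Put $\mathsf j=q-q'$ and
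$$\mathsf h=\Big(q\log\frac qp-q+p\Big)+\Big(q'\log\frac{q'}{p'}-q'+p'\Big),\qquad\mathcal H=\frac1N\sum_{\rm edges}\mathsf h .$$
Here $\mathcal H$ and $\mathcal D=\mathcal D(\mu_t)$ are functions of time.

For a bounded function $g_t$ of the transitions, let $\mathcal M$ be the associated exponential martingale. Jensen's inequality gives $\mathbb Q[\log\mathcal M_T]\le-\log\mathbb P(E)$. Optimizing over $g$ yields
$$\int_0^T\mathcal H\,dt\le-\frac1N\log\mathbb P(E).\tag{4.6}$$
On each edge, Young's inequality gives, for every $g\in\mathbb R$,
$$\mathsf jg\le\mathsf h+p(e^g-1)+p'(e^{-g}-1).\tag{4.7}$$
For $g\ge0$, maximizing over $p'$ shows that
$$p(e^g-1)+p'(e^{-g}-1)-(\sqrt p-\sqrt{p'})^2\le p\,\frac{2y^2}{1-y^2}\le2pg^2e^g,\qquad y=1-e^{-g}.$$
So every antisymmetric function $g(\eta,\eta')$ satisfies
$$\frac1N\sum_{\rm edges}\mathsf jg\le\mathcal H+\mathcal D+\mu_t[\Gamma(g)],\qquad\Gamma(g)=\frac2N\sum_{\eta'}R(\eta,\eta')\,g_+^2e^{g_+}.\tag{4.8}$$
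The time integral of $\sum\mathsf jg$ is the $\mathbb Q$-mean of the sum of $g$ over all jumps.

We shall differentiate entropies in time. Where a density vanishes, add $\varepsilon$ to it and let $\varepsilon\to0$ at fixed $N$. This is harmless because $\Omega_K$ is finite.

**Lemma 4.3 (dissipation).** *There is $\delta_K\in(0,1)$ with the following property. Let $m\in\mathcal X$ have $\operatorname{osc}m\le K$, and suppose that $\|m^N_t-m\|\le\delta_K$ on $E$ for all $t\in[t_1,t_2]$. Then, for large $N$,*
$$\int_{t_1}^{t_2}\mathcal D\le6\int_{t_1}^{t_2}\mathcal H+C_K .$$

*Proof.* Divide $[0,1]$ into $n\ge16$ equal cells and take $\delta_K=n^{-2}$. At least half of the cells satisfy $\overline{3I}\subset(0,1)$ and $dm(\overline{3I})\le16K/n$. By (2.2), these hold at most $17KN/n$ particles on $E$ during $[t_1,t_2]$.

Choose $\lambda_x$ monotone from $\lambda_1=\lambda_L$ to $\lambda_{N-1}=\lambda_R$. Its increments $a_x=\lambda_{x+1}-\lambda_x$ are taken of size $O(1/N)$ and supported inside these cells. Regard $a$ as the antisymmetric function equal to $a_x$ on jumps $x\to x+1$, and to $0$ on reservoir transitions.

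Let $\nu=\bigotimes\nu_{\lambda_x}$ and $f=\mu_t/\nu$. Then $\log(p'/p)=\log(f(\eta')/f(\eta))-a$. Use (4.7) with $g=\frac12\log(p'/p)$, and then (4.8) with $g=a$. This gives
$$\frac1N\frac d{dt}H(\mu_t|\nu)+\mathcal D\le3\mathcal H+\mu_t[\Gamma(a)],$$
where $H$ is the relative entropy. By (4.5), $\mu_t[\Gamma(a)]\le C(K/n)^2\mathcal D+C_{K,n}$. Choose $n$ so that the coefficient of $\mathcal D$ is at most $1/2$, and use $0\le H(\mu_t|\nu)\le C_KN$. ∎

The next lemma, proved in Appendix B, says that condensates are expensive to move.

**Lemma 4.4 (condensates).** *Fix $K\ge1$ and $\kappa\in(0,1)$. Let $b>0$ be small enough, and put $L=\lceil\log(K/b)\rceil$. Consider a finite family $\mathcal F$ of intervals of length $r$ such that the $5I$ are disjoint subsets of $(0,1)$. Let $s_I,t_I$ be times with $|s_I-t_I|\le r^2/C_{K,b}$. Suppose that on $E$*
$$dm^N_{s_I}(5I)\le b\quad\text{and}\quad dm^N_{t_I}(I)\ge\kappa\qquad\text{for all }I\in\mathcal F .$$
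*Then, for large $N$,*
$$r\,\#\mathcal F\le\frac C{\sqrt L}\int_0^T(\mathcal H+\mathcal D)\,dt ,$$
*where $C$ depends only on $\alpha$.*

### 4.2. Exponential tightness

**Proposition 4.1.** *For all $K\ge1$ and $\varepsilon,R>0$ there is $\tau>0$ such that, for large $N$ and every initial configuration $\eta\in\Omega_K$,*
$$\mathbb P_\eta\Big(\sup_{t\le\tau}\|m^N_t-m^N_0\|>\varepsilon,\ \ \eta_t\in\Omega_K\text{ for }t\le\tau\Big)\le e^{-RN}.$$

*Proof.* We may assume $\varepsilon\le\delta_K$. On $\Omega_K$ the total jump rate is at most $C_KN^{4+|\beta|}$. Take a time grid of mesh $N^{-4-|\beta|}$. Outside a superexponentially small event, at most $N/\sqrt{\log N}$ jumps occur between consecutive grid times.

Let $t$ be the last grid time before $\|m^N_\cdot-m^N_0\|$ exceeds $\varepsilon$, and put $J=m_0^N-m_t^N$. Then $\varepsilon/2\le\|J\|\le\varepsilon$. Also $J$ has total variation at most $2K$, so $|J|\le3K$.

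We choose $\kappa,b,r,\tau$ small, in this order. Divide $[0,1]$ into cells of length $r$. A cell is *light* if $\overline{5I}\subset(0,1)$ and $dm_0^N(5I)\le b$. For small $r$, the other cells have total length at most $\varepsilon/(48K)$. A light cell is *hit* if its mass reaches $\kappa$ at a grid time up to $t$.

Specify $t$, the hit cells, their hitting times and the signs of the integrals $\int_IJ$. This splits our event into polynomially many events $E$. For each one, put $R'=-\frac1N\log\mathbb P_\eta(E)$. By (4.6) and Lemma 4.3 on $[0,t]$, we have $\int_0^t(\mathcal H+\mathcal D)\le7R'+C_K$. It suffices to show $R'\ge R+1$.

Suppose first that the hit cells have total length at least $\varepsilon/(48K)$. Apply Lemma 4.4 to a subfamily containing at least one sixth of them, with $s_I=0$. It gives $c\varepsilon\sqrt L/K\le7R'+C_K$, which suffices for small $b$.

Otherwise, the light cells that are not hit satisfy $\sum_I|\int_IJ|\ge3\varepsilon/8-2Kr\ge\varepsilon/4$. Their masses stay below $2\kappa$ up to time $t$. On the bonds inside these cells take $g=\pm c/(\kappa N)$, with the signs of $\int_IJ$. For small $c$, (4.5) gives $\mu[\Gamma(g)]\le\mathcal D+C_{\kappa,r}$. Then (4.8) gives
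$$\frac{c\,\varepsilon}{5\kappa}\le2(7R'+C_K)+C_{\kappa,r}\tau ,$$
which suffices for small $\kappa$ and $\tau$. ∎

Combine this with Lemma 4.1, the Markov property and the Arzelà–Ascoli theorem. For every $R$ we obtain a compact set $\mathcal K_R\subset C([0,T],\mathcal X)$ such that, in the uniform distance,
$$\limsup_N\frac1N\log\mathbb P\big(\operatorname{dist}(m^N,\mathcal K_R)>\delta\big)\le-R\qquad\text{for all }\delta>0.\tag{4.9}$$

### 4.3. Proof of Theorem 3.1: upper bound

For a continuous path $m$, let
$$\mathcal I^*(m)=-\lim_{\delta\to0}\limsup_N\frac1N\log\mathbb P(B_\delta(m)).$$
By (4.9), it suffices to prove $\mathcal I^*\ge\mathcal I$.

We say that events $E_N$, defined along a subsequence, *approach* $m$ if $E_N\subset G_K\cap B_{\delta_N}(m)$ for some $K$ and some $\delta_N\to0$, and $\mathbb P(E_N)\ge e^{-CN}$. If $\mathcal I^*(m)<\infty$, Lemma 4.1 provides such events with $-\frac1N\log\mathbb P(E_N)\to\mathcal I^*(m)$.

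Fix any approaching sequence and condition on it. Constants may now depend on $m$ and on the sequence. Clearly $m_0=\int_0^\cdot\rho^{\rm in}$ and $\operatorname{osc}m_t\le K$. Apply Lemma 4.3 on finitely many time intervals, and then (4.4). This gives
$$\int_0^T(\mathcal H+\mathcal D)\,dt\le C,\qquad\max_x\int_0^T\mu_t[\eta_x]\,dt\le C .\tag{4.10}$$
By (2.2) and the second bound, the empirical mass of every fixed interval in $[0,1]$ converges in $L^1(dt\,d\mathbb Q)$ to the corresponding mass of $dm_t$. In the same sense, $W_t/N\to J_L(t)$.

Pass to a subsequence along which $\mathcal H\,dt$ and $\mathcal D\,dt$ converge weakly to measures $\mathsf H$ and $\mathsf D$ on $[0,T]$. We also arrange that $\mathsf H=\mathsf H^L+\mathsf H^R$, where the two terms are the limits of the contributions of the two halves of the chain.

#### 4.3.1. Energy and boundary values

Divide $[0,1]$ into $n$ blocks of length $\varepsilon=1/n$, with average occupations $a_1,\dots,a_n$. Let $A$ be the union of the blocks $k$ and $k+1$, and $M$ its number of particles. Put $w=\sigma(M/\varepsilon N)^{-1/2}$, with $w(0)=0$, and $R_k=w\,(a_{k+1}-a_k)$. Then $|R_k|\le C$.

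The difference $a_{k+1}-a_k$ is a sum of gradients in $A$ with coefficients bounded by one. So (4.2) and Lemma 4.2 give $\mu[R_k]^2\le C(\varepsilon\mathcal D_A+\varepsilon^2\mathcal D_A^2)$. Since $R_k$ is bounded,
$$\mu[R_k]^2\le C\varepsilon\mathcal D_A .$$

At the boundary put $a_0=\rho_L$ and $R_0=w(a_1-\rho_L)$, with $w=\sigma(\rho_L+a_1)^{-1/2}$. The part $w(a_1-\eta_1)$ is estimated as above. For the rest, note that $r_L^+-r_L^-=\alpha_L(\rho_L-\eta_1)$, and that one reservoir transition changes $w$ by $O(1/\varepsilon N)$. The reservoir analogue of (4.1), together with (4.4), gives
$$|\mu[w(\eta_1-\rho_L)]|\le C\big(N^{(\beta-1)/2}+1/(\varepsilon N)\big)(1+\mathcal D).$$
This tends to zero in $L^1(dt)$, because $\beta<1$.

Letting $N\to\infty$, the block averages of $dm_t$, with $a_0=\rho_L$ and $a_{n+1}=\rho_R$, satisfy
$$\int_0^T\frac1\varepsilon\sum_{k=0}^n\frac{(a_{k+1}-a_k)^2}{\sigma(a_k+a_{k+1})}\,dt\le C\qquad\text{uniformly in }\varepsilon .$$
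Let $\Sigma(\rho)=\int_0^\rho\sigma^{-1/2}$. When the $k$-th fraction is small, it dominates $c\,(\Sigma(a_{k+1})-\Sigma(a_k))^2$.

By Fatou's lemma, for a.e. $t$ the linear interpolations of $\Sigma(a_k)$ are bounded in $H^1$ along a subsequence. Hence $dm_t=\rho_t\,du$ with $\rho_t\in H^1$ and boundary values $\rho_L,\rho_R$. Moreover $\iint(\partial_u\rho)^2/\sigma(\rho)<\infty$. By (2.3), $\rho\in L^2$, and so $\partial_u\rho\in L^1$.

#### 4.3.2. Condensates visit a null set

For $\kappa\in(0,1)$ let
$$A_\kappa=\{u\in(0,1):dm_t(\{u\})\ge\kappa\text{ for some }t\}.$$
This set is closed in $(0,1)$, by upper semicontinuity. We claim that it has Lebesgue measure zero.

Take a maximal $6r$-separated subset of $A_\kappa\cap[3r,1-3r]$, and let $I$ run over the open intervals of length $r$ centred at its points. If there are $n$ of them, then $|A_\kappa|\le12rn+6r$. Each $I$ contains an atom of mass at least $\kappa$ at some time $t_I$. Put $\tau=r^2/C_{K,b}$.

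Suppose $dm_s(6I)\le b/2$ for some $s$ with $|s-t_I|\le\tau$. Then (2.2) lets us apply Lemma 4.4, with $\kappa/2$ in place of $\kappa$. These intervals have total length at most $C/\sqrt L$.

Each of the other intervals satisfies
$$\int_0^T\!\!\int_{6I}\rho^2\,\mathbf 1_{\{\rho>b/24r\}}\ge\frac{\tau b^2}{96r}=c_{K,b}\,r .$$
Since $\rho\in L^2$, their total length tends to zero with $r$. Letting $r\to0$ and then $b\to0$ proves the claim.

By compactness and (2.2), we also have the following fact. If $S\subset(0,1)\setminus A_\kappa$ is compact, there is $\varepsilon_0>0$ such that, for large $N$,
$$dm^N_t([u-\varepsilon_0,u+\varepsilon_0])\le2\kappa\quad\text{on }E_N,\text{ for all }u\in S,\ t\le T.\tag{4.11}$$

#### 4.3.3. The bulk action

Let $\varphi$ be continuous with compact support in $[0,T]\times((0,1)\setminus A_\kappa)$. Use (4.3) with $k=\lfloor\varepsilon N\rfloor$ and $\varepsilon$ small. By (4.11), $|G_y|\le2\kappa N\|\varphi\|_\infty$. By (4.2), (4.4) and (4.10), replacing $\eta_x\eta_{x+1}$ by $\eta_x\bar\eta_x$ therefore costs at most $C\kappa\|\varphi\|_\infty$. Let $N\to\infty$ and then $\varepsilon\to0$, using $\rho\in L^2$. We get
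$$\limsup_N\Big|\int_0^T\frac1{2N}\sum_x\varphi\big(t,\tfrac xN\big)\mu_t[c_x]\,dt-\iint\varphi\,\sigma(\rho)\Big|\le C\kappa\|\varphi\|_\infty .\tag{4.12}$$

For $F\in C_c^\infty([0,T]\times(0,1))$, let $\mathcal M^F$ be the exponential martingale of the function equal to $\pm F(t,x/N)/N$ on right and left jumps across the bond $x$. A Taylor expansion gives
$$\frac1N\log\mathcal M_T^F=\ell_F(m^N)-\int_0^T\frac1{2N}\sum_xc_xF\big(t,\tfrac xN\big)^2dt+O(1/N),\tag{4.13}$$
where
$$\ell_F(m)=\int(F_0m_0-F_Tm_T)+\iint m\,(\partial_t+\alpha\partial_u^2)F .$$
The error is uniform when $\sup_t\|m_t^N\|$ is bounded. Put $\mathcal J_F(m)=\ell_F(m)-\iint\sigma(\rho)F^2$.

Let $F$ vanish for times outside $[t_1,t_2]$, and let $\zeta\in C_c^\infty((0,1)\setminus A_\kappa)$ with $0\le\zeta\le1$. Then (4.7), (4.12) and (4.13) give
$$\mathcal J_{F\zeta}(m)\le\mathsf H([t_1,t_2])+C\kappa\|F\|_\infty^2 .$$
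Since $\partial_u\rho\in L^1$, we can write $\iint m\,\partial_u^2(F\zeta)=\iint F\zeta\,\partial_u\rho$. So we may let $\zeta\uparrow1$ a.e., and then $\kappa\to0$.

By the Riesz representation theorem, $j=-\partial_tm$ is a function and $(j+\alpha\partial_u\rho)/\sqrt{\sigma(\rho)}\in L^2$. Thus $m$ is admissible. Moreover, its action on any interval $[t_1,t_2]$ is at most $\mathsf H([t_1,t_2])$. In terms of the absolutely continuous part of $\mathsf H$,
$$\mathcal I_0(m)\le\mathsf H_{\rm ac}([0,T]).\tag{4.14}$$

#### 4.3.4. The boundary term

Let $f_k$ be the density, with respect to the product of the weights $\mathsf w$, of the marginal of $\mu_t$ on $\{1,\dots,k\}$. Put $f_0=1$ and $\mathsf s_x^N(t)=\mu_t[\log(f_x/f_{x-1})]$. The macroscopic entropy density is
$$\mathsf s(\rho)=\rho\log\rho+\alpha\log\alpha-(\alpha+\rho)\log(\alpha+\rho).$$
It is decreasing, and $\mathsf s''=\alpha/\sigma$, $\mathsf s'(\rho_L)=-\lambda_L$, $\mathsf s'(\infty)=0$.

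**Lemma 4.5 (local equilibrium).** $\mathsf s^N_{\lceil uN\rceil}(t)\to\mathsf s(\rho_t(u))$ *in* $L^1([0,T]\times[0,\frac12])$.

*Proof.* Let $\varpi$ be the conditional law of $\eta_x$ given the sites to its left. Fix $n\ge0$, and let $G$ be any function of those sites with $|G|\le1$. By (4.1),
$$\mu\Big[G\Big((n+1)(\alpha+\eta_{x+1})\mathbf 1_{\{\eta_x=n+1\}}-(\alpha+n)\,\eta_{x+1}\mathbf 1_{\{\eta_x=n\}}\Big)\Big]=O\Big(\sqrt{\mathcal D_x\,\mu[c_x]/N}\Big).$$
The coefficient of $\eta_{x+1}$ depends only on sites up to $x$. So (4.2) replaces $\eta_{x+1}$ by $\bar\eta_x$, with $k=\lfloor\varepsilon N\rfloor$. By (4.4), the total error, averaged over $x$, is at most $C_n\varepsilon(1+\mathcal D)$.

As $N\to\infty$ and then $\varepsilon\to0$, $\bar\eta_x$ converges to $\rho$ in $L^1(dt\,du\,d\mu_t)$. Choosing $G$ to be a sign, we find that in the same space
$$(n+1)(\alpha+\rho)\varpi(n+1)-(\alpha+n)\rho\,\varpi(n)\to0 .$$
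The mean of $\varpi$ is bounded in $L^1$. Hence $\varpi$ converges in total variation, in probability, to the law $\nu_\lambda$ with mean $\rho$.

The functional $\varpi\mapsto\sum\varpi\log(\varpi/\mathsf w)$ takes the value $\mathsf s(\rho)$ at that law. It is continuous on sets of bounded mean, and bounded in absolute value by $C\log(2+\text{mean})$. Uniform integrability concludes the proof. ∎

Fix $\ell<1/2$ and $\kappa\in(0,1)$. Since $A_\kappa$ is closed and null, there is a smooth nonincreasing $\psi$ such that $\psi=1$ near $0$, $\psi=0$ on $[\ell,1]$, $|\psi'|\le2/\ell$, and $\operatorname{supp}\psi'\cap A_\kappa=\emptyset$. Put $\omega_k=\psi(\frac kN)-\psi(\frac{k+1}N)$ and
$$\mathcal S^N(t)=\frac1N\sum_k\omega_k\big(\mu_t[\log f_k]+\lambda_L\mathbb Q[W_t]\big)=\frac1N\sum_x\psi(\tfrac xN)\,\mathsf s^N_x+\frac{\lambda_L}N\mathbb Q[W_t].$$
By Lemma 4.5, $\mathcal S^N\to\mathcal S:=\int\psi\,\mathsf s(\rho)+\lambda_LJ_L$ in $L^1(0,T)$.

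The time derivative of the $k$-th bracket is $\sum\mathsf jg$, where $g$ is the increment of $\log f_k+\lambda_LW$. Consider the edges of the left reservoir and of the bonds $x<k$. On these, apply (4.7). After summing over the sites to the right of $k$, detailed balance makes the terms $p(e^g-1)+p'(e^{-g}-1)$ cancel exactly. These edges therefore contribute at most their share of $\sum\mathsf h$.

Only the bond $k$ remains. There the increment is $\gamma=\log\big(f_k(\eta\mp\delta_k)/f_k(\eta)\big)$. Apply (4.8) to the function $g$ equal to $\omega_k\gamma/\kappa$ on the bond $k$, for each $k$. For large $N$ we have $\omega_k/\kappa\le1/4$. Since $r_k^\pm\le C(1+\eta_k)(1+\eta_{k+1})$,
$$r_k^\pm\gamma_+^2e^{\gamma_+/4}\le C(1+\eta_{k+1})^2+C(1+\eta_k)^2e^{\gamma}.$$
The ratios $\mathsf w(n\pm1)/\mathsf w(n)$ are bounded above and below. A change of variables therefore gives $\mu[(1+\eta_k)^2e^\gamma]\le C\mu[(1+\eta_k)^2]$. By (4.11) and (4.5),
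$$\mu[\Gamma(g)]\le\frac C{\kappa^2\ell^2N}\sum_{k:\,\omega_k\ne0}\mu[1+\eta_k^2+\eta_{k+1}^2]\le C\ell^{-2}\mathcal D+C_{\psi,\kappa}.$$
So the bonds $k$ contribute at most $C\kappa\ell^{-2}(\mathcal H+\mathcal D)+C_{\psi,\kappa}$ to $d\mathcal S^N/dt$.

At time zero, $\mathsf s_x^N=-\log\mathsf w(\eta_x)\le C\eta_x$. Hence $\limsup_N\mathcal S^N(0)-\mathcal S(0)\le C\ell$. Letting $N\to\infty$, we obtain, as distributions on $(-\infty,T)$,
$$d\mathcal S\le\mathsf H^L+C\kappa\ell^{-2}(\mathsf H+\mathsf D)+C_{\psi,\kappa}\mathbf 1_{\{t\ge0\}}dt+C\ell\,\delta_0 .$$
The function $\mathcal S$ is bounded, so it has bounded variation. By (2.4) with $b=\mathsf s$, the measure $d\mathcal S$ equals $\lambda_L\mathfrak e_L$ plus an integrable function. Thus $\mathfrak e_L$ is a finite measure, and it is singular by Proposition 2.1.

Compare singular parts, let $\kappa\to0$, and then let $\ell\to0$. We find $\lambda_L\mathfrak e_L^+\le\mathsf H^L_{\rm sing}$. Together with its mirror image, (4.14) and (4.6), this gives
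$$\mathcal I(m)\le\mathsf H([0,T])\le\mathcal I^*(m).$$
The upper bound is proved. ∎

### 4.4. Proof of Theorem 3.1: lower bound

Call an admissible path *regular* if $\rho$ is bounded and $j=-\alpha\partial_u\rho+2\sigma(\rho)F$ for some $F\in C_c^\infty([0,T]\times(0,1))$. The following statement is proved in Appendix C.

**Proposition 4.2 (approximation).** *If $\mathcal I(m)<\infty$, there are regular paths $m^n\to m$, uniformly in time, with $\limsup_n\mathcal I(m^n)\le\mathcal I(m)$.*

It remains to prove the lower bound around a regular path $m^*$, with field $F$. Note that $\mathcal I(m^*)=\mathcal J_F(m^*)$.

First, for every admissible $m$ and $\varepsilon>0$,
$$\lim_{\delta\to0}\limsup_N\frac1N\log\mathbb P\Big(B_\delta(m),\ \log\mathcal M_T^F>N(\mathcal J_F(m)+\varepsilon)\Big)=-\infty .\tag{4.15}$$
Otherwise, by Lemma 4.1, events of this form would approach $m$. Apply (4.12) to $\varphi=F^2\zeta$, then let $\zeta\uparrow1$ and $\kappa\to0$. Since $c_x\ge0$, (4.13) would give $\limsup\frac1N\mathbb Q[\log\mathcal M^F_T]\le\mathcal J_F(m)$, a contradiction.

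By (4.13), $\mathcal M_T^F\le e^{CN}$ on $B_1(m)$. So (4.15) and the upper bound give, for every continuous $m$,
$$\lim_{\delta\to0}\limsup_N\frac1N\log\mathbb E\big[\mathcal M_T^F;B_\delta(m)\big]\le\mathcal J_F(m)-\mathcal I(m).\tag{4.16}$$
The right side is read as $-\infty$ if $\mathcal I(m)=\infty$. It is negative unless $j=-\alpha\partial_u\rho+2\sigma(\rho)F$.

Next, this equation has no other admissible solution near $m^*$. Indeed, $w=m-m^*$ is bounded, belongs to $W^{1,1}$, and satisfies
$$\partial_tw=\alpha\partial_u^2w-2F\,(\alpha+2\rho^*+\partial_uw)\,\partial_uw ,$$
with $\partial_uw=0$ at the boundary for a.e. $t$. Since $m_t$ is monotone and $m_t^*$ is Lipschitz, there is $\delta_0>0$ such that $\|w_t\|\le\delta_0$ implies $\|F_tw_t\|_\infty\le\alpha/4$. As long as this holds, $\frac d{dt}\int w^2\le C\int w^2$, and so $w=0$.

Now stop $\mathcal M^F$ when $\|m_t^N-m_t^*\|$ first exceeds $\delta_0$. The stopped martingale is at most $e^{CN}$. It is therefore the density of a probability $\mathbb P^F$, which also satisfies (4.9).

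Let $m\ne m^*$ be continuous with $m_0=m_0^*$. Choose $t_0$ such that $0<\sup_{t\le t_0}\|m_t-m_t^*\|<\delta_0$. By (4.16) on $[0,t_0]$, $\mathbb P^F(B_\delta(m))\to0$ for small $\delta$. The same is trivially true if $m_0\neq m_0^*$. By compactness, $\mathbb P^F(B_\delta(m^*))\to1$ for every $\delta>0$.

For small $\delta$ and large $N$, (4.15) then gives
$$\tfrac12\le\mathbb E\big[\mathcal M^F_T;B_\delta(m^*)\big]\le e^{N(\mathcal I(m^*)+\varepsilon)}\,\mathbb P(B_\delta(m^*))+\tfrac14 .$$
This is the lower bound at $m^*$, and Proposition 4.2 extends it to all paths.

In particular $\mathcal I=\mathcal I^*$ on continuous paths, so $\mathcal I$ is lower semicontinuous there. By (4.9) and the lower bound, its level sets lie in the sets $\mathcal K_R$. They are therefore compact. ∎

## Appendix A. Proof of Proposition 2.1

We first prove that, for Lipschitz $\phi$ vanishing at $0$ and $1$,
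$$\frac d{dt}\int\phi\,b(\rho)=\int j\,\partial_u\big(\phi\,b'(\rho)\big).\tag{A.1}$$
Both $j\,\partial_u\rho/\sigma(\rho)$ and $j\,(1+\log_+(1/\rho))$ are integrable. By dominated convergence, we may assume that $\phi$ has compact support and that $b''$ is supported in a compact subset of $(0,M]$.

Let $\rho^\varepsilon,j^\varepsilon$ be the averages over $[u,u+\varepsilon]$. They satisfy (A.1), and the right side converges for a.e. $t$. We only need to dominate
$$\int\mathbf 1_{\{\rho^\varepsilon\le M\}}\,|j^\varepsilon|\,|\partial_u\rho^\varepsilon|\,du .$$
Divide space into cells $I$ of length $\varepsilon$. Let $k_I$ and $e_I$ be the integrals of $j^2/(1+\rho)^2$ and $(\partial_u\rho)^2/(1+\rho)^2$ over $I$ and the next cell. If $u\in I$ and $\rho^\varepsilon(u)\le M$, then (2.3) on $[u,u+\varepsilon]$ gives
$$|j^\varepsilon(u)|\le C_M\sqrt{k_I(\varepsilon^{-1}+e_I)},\qquad|\partial_u\rho^\varepsilon(u)|\le C_M\sqrt{e_I(\varepsilon^{-1}+e_I)} .$$
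Moreover $|\partial_u\rho^\varepsilon(u)|\le(\rho(u)+\rho(u+\varepsilon))/\varepsilon$. Looking at the first and last points of $I\cap\{\rho^\varepsilon\le M\}$, we see that the integral of this bound over that set is at most $2M$.

Use the first bound on $\partial_u\rho^\varepsilon$ if $\varepsilon e_I\le1$, and the second otherwise. In both cases the cell contributes at most $C_M\sqrt{k_Ie_I}$. The sum over cells is bounded by an integrable function of time, which proves (A.1).

Now take $\phi=\psi\min(1,u/\varepsilon)$. This produces the extra term $\varepsilon^{-1}\int_0^\varepsilon j\,b'(\rho)$. Write
$$b'(\rho)=b'(\rho_L)+\big(b'(\infty)-b'(\rho_L)\big)\mathbf 1_{\{\rho>\bar\rho\}}+\tilde b(\rho).$$
With $\Sigma(\rho)=\int_0^\rho\sigma^{-1/2}$, we have $\sqrt{\sigma(\rho)}\,|\tilde b(\rho)|\le C|\Sigma(\rho)-\Sigma(\rho_L)|$. The boundary condition and the Cauchy–Schwarz inequality give
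$$\frac1\varepsilon\int_0^\varepsilon\frac{|j|}{\sqrt{\sigma(\rho)}}\,|\Sigma(\rho)-\Sigma(\rho_L)|\le\int_0^\varepsilon\frac{j^2+(\partial_u\rho)^2}{\sigma(\rho)}\longrightarrow0\quad\text{in }L^1(dt).\tag{A.2}$$
Also $\varepsilon^{-1}\int_0^\varepsilon j\to dJ_L/dt$ as distributions. This proves items 1 and 2.

For item 3, take $b=0$ on $[0,\bar\rho]$ with $b'(\infty)=1$, and $\psi$ supported in $[0,\varepsilon]$. Both integrals in (2.4) vanish at the times when $\rho_t<\bar\rho$ on $[0,\varepsilon]$. The pointwise derivative of a function of bounded variation vanishes a.e. on its zero set. So the absolutely continuous part of $\mathfrak e_L$ vanishes at these times. As $\varepsilon\to0$, they exhaust almost all of $[0,T]$. ∎

## Appendix B. Proof of Lemma 4.4

Let $B=bN$. Let $I^-$ and $I^+$ be the sets of $n=\lceil rN\rceil$ sites immediately to the left and right of $I$. With $M[x,y]=\sum_{z=x}^y\eta_z$, define
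$$\hat M_{x,y}=B+\sum_{k=0}^Le^{-k}M[x-k,y+k],\qquad\Phi_I=\frac1n\sum_{x\in I^-,\,y\in I^+}\log\frac{\hat M_{x,y}}B .$$
On $E$, $\Phi_I\ge n\log(\kappa/b)$ at time $t_I$, and $\Phi_I\le n\log3$ at time $s_I$. For small $b$ the difference is at least $nL/2$.

Let $\Delta\Phi_I$ be the increment of $\Phi_I$ under a transition. We shall prove that, for $\mu$ on $\Omega_K$,
$$\mu[\Gamma(\pm\Delta\Phi_I)]\le CL\,\mathcal D_{5I}+C_{K,b}/r .\tag{B.1}$$
Granting this, apply (4.8) to $g=cL^{-1/2}\sum_I\pm\Delta\Phi_I$. Each term is switched on between the times $s_I$ and $t_I$, with the sign of $t_I-s_I$. For small $c$ we get
$$\tfrac c2\sqrt L\;r\,\#\mathcal F\le\int(\mathcal H+2\mathcal D)+r\,\#\mathcal F ,$$
and the lemma follows for small $b$.

By symmetry, it suffices to treat the bonds $z\ge\min I^+$. Fix $x\in I^-$ and put
$$M_y=B+M[x,y],\qquad Q_y=\log\frac{M_y}{M_{y-1}},\qquad a_y=\frac{\eta_y}{M_y}=1-e^{-Q_y}.$$
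Let $\hat I$ be $I^+$ enlarged by $L+2$ sites on each side.

**Step 1: a Hardy inequality.** We show that
$$\mu\Big[\sum_{y\in\hat I}Q_y^2\Big]\le\frac1N\Big(C\,\mathcal D_{5I}+\frac{C_{K,b}}r\Big).\tag{B.2}$$
Let $\gamma=\alpha/(2+2\alpha)<1/2$ and $g(k)=k^{-\gamma}M_{y+1}^{\gamma-1}$. For $y>x$, apply (4.1) on the bond $y$ to the expression $r_y^-g(M_y+1)-r_y^+g(M_y)$.

Write $a=a_y$, $a'=a_{y+1}$ and $P=e^{\gamma Q_{y+1}}=(1-a')^{-\gamma}$. By convexity of $g$, the expression is at least
$$Y-\alpha\eta_{y+1}/B^2,\qquad\text{where }\ Y=\alpha P(a'-a+aa')-\gamma Paa' .$$
We claim that
$$Y\ge\alpha(a'-a)+\tfrac\alpha2\big[(P-1)a'+aa'\big].$$
Both sides are affine in $a$. At $a=0$ the inequality is clear. At $a=1$ it follows from $(P-1)(1-a')\le\gamma a'$ and $\alpha-\gamma-\alpha\gamma=\alpha/2$. Furthermore,
$$(P-1)a'\ge c\,Q_{y+1}^2,\qquad c_y\,g(M_y)^2\le2aa'+\alpha(\eta_y+\eta_{y+1})/B^2 .$$

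Multiply by $\chi_y^2$ and sum. Here $\chi$ is a cutoff equal to one near $\hat I$, supported in $5I$ to the right of $I^-$, and with increments $O(1/rN)$. The terms $aa'$ from the right side of (4.1) are absorbed by the left side. The terms with $B^{-2}$ sum to at most $C_{K,b}/N$. Finally, summation by parts and $a_y\le\min(1,Q_y)$ give, for any $\varepsilon>0$,
$$\Big|\sum\chi_y^2(a_{y+1}-a_y)\Big|\le\varepsilon\sum\chi_y^2Q_{y+1}^2+\frac{C_\varepsilon}{rN}.$$
This proves (B.2).

**Step 2: the increments of $\Phi_I$.** Put
$$d_z=\sum_{y\in I^+,\ 0\le z-y\le L}\frac{e^{-(z-y)}}{\hat M_{x,y}}\le\frac2B .$$
A jump across the bond $z$ changes $\Phi_I$ by at most twice the average of $d_z$ over $x\in I^-$. By Jensen's inequality, it suffices to bound $N\mu[\sum_zc_zd_z^2]$ for each $x$. The part of $c_z$ that is linear in $\eta$ contributes at most $C_{K,b}$.

On $\Omega_K$, the choice of $L$ gives $\hat M_{x,y}\ge e^{-k}M_{y+k}$ for $0\le k\le L+1$. Hence $\eta_{z+1}d_z\le e(L+1)a_{z+1}$, and
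$$\sum_z\eta_z\eta_{z+1}d_z^2\le CL\sum_{y\in I^+}\sum_{k=0}^Lp_{y,k}\,a_{y+k}a_{y+k+1},\qquad p_{y,k}=\frac{e^{-k}M_{y+k}}{\hat M_{x,y}} .$$
Here $\sum_kp_{y,k}\le2$ and $p_{y,k}\le\exp(-k+Q_{y+1}+\dots+Q_{y+k})$.

If $Q_{y+1}+\dots+Q_{y+k}\le k/2$ for all $k\le L$, the inner sum is at most $\sum_ke^{-k/2}Q_{y+k}Q_{y+k+1}$. By the Hardy–Littlewood maximal inequality in $\ell^2$, the number of the other sites $y$ is at most $C\sum_{\hat I}Q^2$. Each of them contributes at most $2$. Therefore
$$\sum_z\eta_z\eta_{z+1}d_z^2\le CL\sum_{\hat I}Q^2 ,$$
and (B.2) gives (B.1). ∎

## Appendix C. Proof of Proposition 4.2

### C.1. Connecting two profiles

Here time runs over $[0,1]$ and space over $[0,n]$, with $n\ge10$. Let $m_0,m_1$ have positive densities $\rho_0,\rho_1\in H^1$. Put
$$J=m_0-m_1,\qquad\underline\rho=\rho_0\wedge\rho_1,\qquad Z=\frac{|J|+|\rho_1-\rho_0|}{\underline\rho},\qquad d=\Big|\frac{\rho_0'}{\rho_0}\Big|+\Big|\frac{\rho_1'}{\rho_1}\Big| .$$
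For $\mathsf e\ge0$, let $\mathsf e^*(x)$ be its integral over $[x-5,x+5]\cap[0,n]$. The *cost density* of a path is
$$x\mapsto\int_0^1\frac{j^2+(\partial_x\rho)^2}{\rho^2}\,dt ,$$
and its *cost* is the integral of this function.

**Lemma C.1.** *Consider an $L^1$-continuous $W^{1,1}$ path from $m_0$ to $m_1$, with density bounded away from zero and finite cost. Let $\mathsf e$ be $d^2$ plus its cost density. Then $\log(1+Z^2)\le C\mathsf e^*$.*

*Proof.* Fix $x$, and put $e=\mathsf e^*(x)$ and $\omega=\sqrt{e(1+e)}$. After a translation, $x\in[0,5]$ and this interval lies in the domain.

For $p\in[1,2]$ and $q>2$, let $M=m_t(q)-m_t(p)$. Let $\chi$ be a cutoff equal to one on $[3,4]$ and supported in $(2,5)$. Integration by parts gives
$$\int\chi^2\frac{\rho^2}{M^2}\,dq=\int\frac{\partial_q(\chi^2\rho)}M\,dq .$$
By the Cauchy–Schwarz inequality, $\int_3^4\rho^2/M^2\,dq\le C+C\int_0^5(\partial_x\rho/\rho)^2$. The same bound holds in the variable $p$. Consequently
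$$V(p,q)=\int_0^1\frac{|j(p)|+|j(q)|}M\,dt$$
has average at most $C\omega$ over $[1,2]\times[3,4]$.

Choose $(p,q)$ with $V\le C\omega$ such that $m_t(p)$ and $m_t(q)$ are absolutely continuous in $t$, with the right endpoint values. Gronwall's lemma gives
$$|\log(M_1/M_0)|\le V,\qquad|J(q)|\le M_0(e^V-1).$$
On $[0,5]$, the oscillations of $\log\rho_0$ and $\log\rho_1$ are at most $C\omega$. Hence $|\log(\rho_1/\rho_0)|\le C\omega$ there. Since $J'=\rho_0-\rho_1$, we get $Z(x)\le e^{C\omega}-1$. Thus $\log(1+Z(x)^2)\le C\min(\omega^2,\omega)\le Ce$. ∎

**Lemma C.2.** *Suppose that $\mathsf e\ge d^2$ and $\log(1+Z^2)\le C\mathsf e^*$. Then there is a path from $m_0$ to $m_1$ with the following properties.*

- *It lies between $m_0$ and $m_1$, and its density is bounded and at least $\underline\rho/2$.*
- *Its cost is at most $C\int\mathsf e$.*
- *At an endpoint where $J=0$ and $\rho_0=\rho_1$, its density is constant in time.*
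- *If $\int\mathsf e\le1$, it is the linear interpolation.*

*Proof.* **Partition of space.** Put
$$P=\rho_0+\rho_1,\qquad\rho_*=\frac{\rho_0\rho_1}P,\qquad Y=\frac{\sqrt{J^2+P^2}}{\rho_*}.$$
Then $Y\ge4$, $Y$ is comparable to $1+Z$, and $|Y'|/Y\le C(1+d)$.

Let $\zeta(s)=\cos^2(\pi s/2)\mathbf 1_{\{|s|\le1\}}$. Define a partition of unity by $\zeta_k(x)=\zeta\big(\frac18\int_0^xY^{-1}-k\big)$. It satisfies
$$|\zeta_k'|\le\frac{\sqrt{\zeta_k}}{2Y},\qquad|\zeta_k''|\le\frac{C(1+d)}Y .$$
Let $I_k$ be the support of $\zeta_k$, $\ell_k$ its length, and $B_k$ the integral of $\mathsf e$ over its $5$-neighbourhood. All but two of the $I_k$ have length at least $32$, so $\sum B_k\le C\int\mathsf e$.

We have $\int_{I_k}Y^{-1}\le16$, so $I_k\cap\{Z\le1\}$ has bounded measure. Together with the hypothesis and Jensen's inequality, this gives
$$\ell_k+\sup_{I_k}\log Y+\int_{I_k}\log Y+\ell_k\log\ell_k\le C(1+B_k).\tag{C.1}$$

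**Travelling fronts.** Let $v=v_k$ be $0$ if $B_k\le1$, and $C_0B_k$ otherwise, with $C_0$ large. Put $S=\sqrt{v^2J^2+P^2}$. On $I_k$ define
$$\phi=\log\frac t{1-t}+v^2\Big(t-\frac12\Big)-\int_{\min I_k}^x\frac{v^2J}S,\qquad\chi=\frac{e^\phi}{1+e^\phi},\qquad m^k=m_0-\chi J .$$
If $v=0$, this is the linear interpolation. Its cost density is at most $Z^2+d^2\le C\mathsf e^*+d^2$.

Let $v>0$, and put $\hat\chi=\chi(1-\chi)$. The density of $m^k$ is
$$\rho^k=(1-\chi)\rho_0+\chi\rho_1+\hat\chi\,\frac{v^2J^2}S\ \ge\ \max(\underline\rho,\hat\chi S).$$
Differentiating, and using $S\le vY\rho_*$, we find
$$\frac{|j^k|+|\partial_x\rho^k|}{\rho^k}\le Cd+C\Big(v+\frac1{vt(1-t)}\Big)\min(1,\hat\chi\,vY).$$
For large $C_0$, (C.1) gives $\ell_k\le v/8$ and $\log Y\le v^2/8$. So for $t\notin[\frac14,\frac34]$ we have $\hat\chi\le2t(1-t)e^{-v^2/8}$, and the term containing $1/(t(1-t))$ is bounded. For $t\in[\frac14,\frac34]$ that term is dominated by the one containing $v$.

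Since $\partial_t\phi\ge v^2$ and $\hat\chi\le e^{-|\phi|}$,
$$\int_0^1v^2\min(1,\hat\chi\,vY)^2\,dt\le1+2\log(vY).$$
Also $\ell_k\log v\le\ell_k\log\ell_k+v$. By (C.1), the cost of $m^k$ on $I_k$ is at most $CB_k$, for every $k$.

**Gluing.** Set $\tilde m=\sum\zeta_km^k$. At each point only two indices $k,k+1$ contribute, and $|m^k-m^{k+1}|\le|J|$. Hence
$$\tilde\rho\ge\sum\zeta_k\rho^k-\frac{\rho_*}2\ge\frac12\sum\zeta_k\rho^k .$$
The terms in which no derivative falls on the $\zeta_k$ therefore cost at most $C\sum B_k$.

The remaining terms of $\partial_x\tilde\rho$ are $2\zeta_k'(\rho^k-\rho^{k+1})$ and $\zeta_k''(m^k-m^{k+1})$. They vanish unless $v_k>0$ or $v_{k+1}>0$. The second is at most $C(1+d)\tilde\rho$. For the first, and $i\in\{k,k+1\}$,
$$\Big(\frac{\zeta_i'\rho^i}{\tilde\rho}\Big)^2\le\frac C{Y^2}\,\frac{\zeta_i(\rho^i)^2}{(\zeta_i\rho^i+\rho_*)^2}\le\frac{C\rho^i}{Y^2\rho_*},\qquad\int_0^1\rho^i\,dt\le P+|J|\le2Y\rho_* .$$
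So these terms cost at most $C\sum_{v_k>0}(\ell_k+B_k)\le C\int\mathsf e$. The other properties are immediate from the formulas. ∎

### C.2. Reduction to bounded density

Let $\mathcal I(m)<\infty$. We modify $m$ in three steps. Each step moves the path arbitrarily little, and increases $\mathcal I$ arbitrarily little.

**Step 1: initial layer and vacuum.** The density $\rho^{\rm h}$ is bounded, and it is smooth and positive for $t>0$. The usual entropy estimate for the heat equation gives $\iint(\partial_u\rho^{\rm h})^2/\rho^{\rm h}<\infty$.

Follow $m^{\rm h}$ on $[0,s]$, retrace it on $[s,2s]$, and then follow $m_{t-2s}$. The extra action tends to zero with $s$, and the emission measures are only shifted.

Next replace the path by $(1-\varepsilon)m+\varepsilon m^{\rm h}$. Since $\sigma(a\rho)\ge a^2\sigma(\rho)$ for $a\le1$, the new path is admissible and $\mathcal I_0$ does not increase. Its emission measures are $(1-\varepsilon)$ times the old ones. Indeed, for a large threshold, the terms coming from $j^{\rm h}$ and from the change of threshold vanish by the estimate in (A.2).

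We may thus assume that $m=m^{\rm h}$ on $[0,s]$ and $\rho\ge c>0$ on $[s/2,T]$. Then
$$\mathcal Q(t)=\int_0^1\frac{j^2+(\partial_u\rho)^2}{\rho^2}\,du$$
is integrable on $[s/2,T]$. We set $\mathcal Q=0$ elsewhere.

**Step 2: irregular times.** Let $\mathcal Q^*$ be the uncentred maximal function of $\mathcal Q$. Choose $s'\in(s/2,s)$, and $T'$ close to $T$, at which $\mathcal Q^*$ is finite. For large $\Theta$, put $U=\{\mathcal Q^*>\Theta\}\cap(s',T')$. This set is open, and $\Theta|U|\to0$ as $\Theta\to\infty$.

Every $t\in[s',T']\setminus U$ is a one-sided limit, from either side, of non-exceptional times at which $\mathcal Q\le\Theta$. Hence $\rho_t$ has the right boundary values and $\int(\partial_u\log\rho_t)^2\le\Theta$. In particular $\rho_t\le C_\Theta$.

After time $T'$ we let the path follow the heat equation. This costs nothing, and it changes the path little when $T'$ is close to $T$.

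Let $(a,b)$ be a component of $U$. Put $\tau=b-a$, $r=\sqrt\tau$ and $A=\Theta\tau$, so that $\int_a^b\mathcal Q\le A$. Rescale time by $\tau$ and space by $r$. Lemma C.1 applies with $\int\mathsf e\le5A/r$. In the original variables, the cost is $r$ times the rescaled cost, and it dominates a constant multiple of the action.

If $5A\le r$, replace the path on $(a,b)$ by the linear interpolation. By Lemma C.2 its action is at most $CA$. Its density is at most $C_\Theta$ and has the right boundary values.

There are finitely many other components, and they satisfy $r\le5A$. On such a component let $\Delta_L=J_L(b)-J_L(a)$ be the net inflow from the left reservoir. Apply (2.4) with $\psi=\min(1,(2-u/r)_+)$ and a renormalizing function whose derivative has compact support in $(0,\infty)$ and equals $1$ at $\rho_L$. Approaching $a$ and $b$ from inside, through the times above, gives
$$|\Delta_L-\mathfrak e_L((a,b))|\le C(r+A+\sqrt{rA})\le CA .\tag{C.2}$$

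We next construct an *absorbing bump*. Let $\Xi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,\alpha/3]$ and to $0$ on $[2\alpha/3,\infty)$. In the rescaled variables $y=u/r$ and $t\in[0,\frac13]$, consider the height function
$$-|\Delta_L|\,\Xi(y^2+2\alpha t).$$
Its density is $\varrho=z\varphi$, where $z=|\Delta_L|/r$ and $\varphi=-2y\,\Xi'$. It vanishes at $u=0$, and it vanishes identically at $t=\frac13$. Its current satisfies $j+\alpha\partial_u\varrho=-4\alpha zr^{-1}y^2\Xi''$. Therefore
$$\iint\frac{(j+\alpha\partial_u\varrho)^2}{(1+\varrho)^2}=|\Delta_L|\iint\frac{z\,(4\alpha y^2\Xi'')^2}{(1+z\varphi)^2}\,dy\,dt .$$
Since $\Xi''^2\le C|\Xi'|$, the last integral tends to zero as $z\to\infty$, by dominated convergence. So for every $\varepsilon>0$ this quantity is at most $\varepsilon|\Delta_L|+C_\varepsilon r$. The same bound holds for $\tau\int(\partial_u\varrho)^2/(1+\varrho)^2$ at $t=0$, and for $r\log(1+z^2)$.

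Added to the fixed profile $m_a$ or $m_b$, the bump thus gives a path of action at most $C\varepsilon|\Delta_L|+C_\varepsilon A$. Running this path backwards emits the bump. The reversal changes the action by
$$-\iint j\,\partial_u\mathsf s'(\rho)=\lambda_L|\Delta_L|-\Big[\int\mathsf s(\rho)\Big]_{\rm start}^{\rm end}\le\lambda_L|\Delta_L| ,$$
where $(\rho,j)$ is the absorbing path. The inequality holds because $\mathsf s$ is decreasing.

Now divide $(a,b)$ into three equal parts.

1. On the first part, start from $m_a$ and emit a bump at each boundary whose net inflow is positive.
2. On the last part, absorb a bump at each boundary whose net inflow is negative, ending at $m_b$.
3. On the middle part, connect the two intermediate profiles by Lemma C.2. They have the same heights and densities at both endpoints.

For the third item, add two terms to a multiple of $\mathsf e$: the squared logarithmic gradients of the bumps, and $\log(1+z^2)$ on each boundary layer $\{y\le\sqrt\alpha\}$. Since $\rho\ge c$, the hypotheses of Lemma C.2 then hold.

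The total action on $(a,b)$ is at most
$$\lambda_L\Delta_L^++\lambda_R\Delta_R^++C\varepsilon(|\Delta_L|+|\Delta_R|)+C_\varepsilon A .$$
Summing over the components and using (C.2), the new path has action at most
$$\mathcal I(m)+C\varepsilon\big(|\mathfrak e_L|+|\mathfrak e_R|\big)([0,T))+C_\varepsilon\Theta|U| .$$
The new path is admissible. Its density is bounded, and bounded away from zero on $[s',T]$. On each component it stays within $\|m_a-m_b\|+Cr$ of $m_a$, so on $[0,T']$ it converges uniformly to $m$ as $\Theta\to\infty$. Let $\Theta\to\infty$ and then $\varepsilon\to0$.

**Step 3: smoothing the field.** We may now assume that $\rho\le M$, that $m=m^{\rm h}$ on $[0,s']$, and that $\rho\ge c$ afterwards. Then
$$F=\frac{j+\alpha\partial_u\rho}{2\sigma(\rho)}\in L^2 .$$
Take $F_n\in C_c^\infty((s',T)\times(0,1))$ with $F_n\to F$ in $L^2$. Let $0\le\chi\le1$ be smooth, equal to $1$ on $[0,M]$ and to $0$ on $[2M,\infty)$. Solve
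$$\partial_t\rho^n=-\partial_uj^n,\qquad j^n=-\alpha\partial_u\rho^n+2(\chi\sigma)(\rho^n)F_n ,$$
with the given initial and boundary values. This semilinear equation has a classical solution for $t>0$, and $0<\rho^n\le2M$ by the maximum principle. The associated path $m^n$ is regular, with field $\chi(\rho^n)F_n$.

On $[s',T]$, the difference $z=\rho^n-\rho$ lies in $L^2H^1_0$, with $\partial_tz\in L^2H^{-1}$. Test its equation with $\max(-1,\min(1,z/\varepsilon))$. Since $\chi\sigma$ is bounded and Lipschitz,
$$\sup_t\|z_t\|\le C\varepsilon\big(1+\|F\|_{L^2}^2\big)+\frac C\varepsilon\|F_n-F\|_{L^2}^2 .$$
Hence $\sup_t\|z_t\|\to0$. Since $\int_0^1\partial_uz=0$, the spatial means of $m_t^n-m_t$ also tend to zero uniformly in $t$. Thus $m^n\to m$ uniformly, and
$$\mathcal I(m^n)=\iint(\chi^2\sigma)(\rho^n)F_n^2\longrightarrow\iint\sigma(\rho)F^2=\mathcal I(m).\qquad∎$$
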